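\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{booktabs}
\title{Undecidability of Reachability for Constraint Automata with Three Registers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Constraint Automata with Three Registers}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{constraint automata, reachability, registers, infix, undecidability}
\hideLIPIcs

\newcommand{\pref}{\sqsubset_P}
\newcommand{\suff}{\sqsubset_S}
\newcommand{\inc}{\perp_I}
\newcommand{\wpref}{\sqsubseteq_P}
\newcommand{\wsuff}{\sqsubseteq_S}
\newcommand{\winfix}{\sqsubseteq_I}
\newcommand{\word}[1]{\mathtt{#1}}
\newcommand{\PP}{\mathcal P}
\renewcommand{\SS}{\mathcal S}
\newcommand{\bs}{{\bar\sigma}}
\newcommand{\Af}{\mathcal A_{\mathrm{fast}}}
\newcommand{\As}{\mathcal A_{\mathrm{slow}}}

\begin{document}
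\nolinenumbers
\maketitle

\begin{abstract}
We show that three registers suffice to make reachability undecidable for
constraint automata over finite binary words. The guards are conjunctions of
proper prefix, proper suffix, and infix incomparability atoms, and they use
neither equality nor word constants. The best previous bound was eight
registers, with equality. The problem becomes decidable if any of the three
relations is omitted, or if there is only one register. With four registers,
B\"uchi nonemptiness is $\Sigma^1_1$-complete. When word constants are allowed,
two registers suffice for both lower bounds.
\end{abstract}

\section{Introduction}

Automata and temporal logics that compare successive data values have been
investigated over many domains; see the survey~\cite{DQ}. Over words, Demri and
Deters~\cite{DD} proved that temporal logic with the prefix order is
PSPACE-complete. Peteler and Quaas~\cite{PQ} decided emptiness for one register
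with both prefix and suffix. Michaliszyn, Otop, and Wieczorek~\cite{MOW} added
the infix order.\footnote{The PSPACE bounds of~\cite{MOW} were stated for
guards that include infix incomparability. As reported in~\cite[Section~1]{M},
they were later restricted to infix-positive guards.}

The closest earlier work is that of Michaliszyn~\cite{M}. He proved that
reachability is undecidable with eight registers and conjunctive guards over
equality, proper prefix, proper suffix, and infix incomparability. He also
proved that it is PSPACE-complete without infix incomparability. His reduction
keeps four pairs of words: two counters, an anchor, and a search pair. Equality
is used to copy them and to test for zero.

We reduce the number of registers from eight to three and remove equality from
the signature. The three remaining relations are all necessary. We also show
that B\"uchi nonemptiness is $\Sigma^1_1$-complete with four registers, and that
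two registers suffice for both lower bounds if guards may contain constants.
Reachability with one register and no constants is decidable. We do not settle
the case of two registers without constants.

\paragraph*{Results in a nutshell.}
We use the step relation $U$ on pairs of words introduced
in~\cite[Section~3]{M}, but measure its progress differently. Colour the
prefixes of the first word according to which word of the pair they are a
suffix of. A $U$-step adds exactly one change of colour, so a pair determines a
number without any anchor. While the pair grows, the third register travels
down through the coloured prefixes and counts them. This allows multiplication
of the number by a constant. The count has a one-sided error, and we can choose
the side.

To exclude errors, we perform the computation twice, once with each kind of
error and the second time backwards. This idea comes from Schmitz and
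Zetzsche~\cite{SZ}, who record the first computation on a pushdown stack. We
record it in the words, by marks that $U$-steps cannot pass. The encoding of
two counters by one number is Minsky's~\cite{Minsky}, and multipliers selected
by residues appear in the work of Conway~\cite{Conway}.

\section{Model and proof strategy}

We use the model of~\cite{M}. Registers hold words over $\{\word0,\word1\}$. We
write $u\pref v$ if $u$ is a proper prefix of $v$, and $u\suff v$ if $u$ is a
proper suffix of $v$. We write $u\inc v$ if neither word occurs as a contiguous
part of the other. In proofs, $\wpref$, $\wsuff$, and $\winfix$ denote the
non-strict prefix, suffix, and infix orders. A chain such as $u\inc v\inc w$
abbreviates $u\inc v\land v\inc w$.

A constraint automaton is a finite graph of control states whose transitions
carry guards. A guard is a conjunction of atoms, each comparing two variables.
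Every register $x$ supplies two variables: $x$ for its old value and $x'$ for
its new value. A transition may produce any new values that satisfy its guard.
A run begins in an initial state with arbitrary register values.
\emph{Reachability} is the question whether some run visits a given target
state.

\begin{theorem}
\label{thm:main}
Reachability is undecidable for constraint automata over finite binary words
with three registers, no word constants, and conjunctive guards over
$\{\pref,\suff,\inc\}$.
\end{theorem}

Section~\ref{sec:climbs} introduces runs called climbs and shows that the last
pair of words in a climb determines its level and the places of its marks.
Section~\ref{sec:rounds} uses one register to estimate the level from below or
from above. Section~\ref{sec:reduction} joins two climbs to simulate a
two-counter machine exactly.

\section{Colours and climbs}
\label{sec:climbs}

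Fix words $W_0,W_1$. Let $\PP$ be the set of prefixes of $W_0$. For
$\sigma\in\{0,1\}$, let $\SS_\sigma$ be the set of suffixes of $W_\sigma$, and
put $\bs=1-\sigma$. Here prefixes and suffixes need not be proper. A word of
$\PP$ has \emph{colour} $\sigma$ if it belongs to
$\SS_\sigma\setminus\SS_\bs$. Other words have no colour.

List the coloured words by increasing length and cut the list into maximal
segments of one colour. We call these segments \emph{blocks} and number them
$1,2,\ldots$. The \emph{rank} $\rho(u)$ of a coloured word $u$ is the number of
its block. For $p,q\in\PP$, the \emph{walk} from $p$ to $q$ lists, in order
from $p$ to $q$, all words of $\PP$ between them, including both ends. A walk
may go towards longer or shorter words.

Two suffixes of one word are always comparable. Hence, if $u$ and $s$ lie in
the same set $\SS_\sigma$ and $p\inc s$, then
\begin{equation}
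\label{eq:basic}
p\winfix u\ \Longrightarrow\ s\suff u,
\qquad\qquad
u\winfix p\ \Longrightarrow\ u\suff s.
\end{equation}
Indeed, failure of the first implication gives $p\winfix u\wsuff s$, and
failure of the second gives $s\wsuff u\winfix p$.

\begin{lemma}
\label{lem:walk}
Let $p,q\in\PP$, $s\in\SS_\bs$, and $t\in\SS_\sigma$.
\begin{enumerate}
\item[(a)] If $p\inc s\inc q$, then the walk from $p$ to $q$ avoids $\SS_\bs$.
In particular, if $p\in\SS_\sigma$ and $p\inc s$, then $p$ has colour $\sigma$.
\item[(b)] If $p\inc s\inc t\inc q$, then the sequence of colours on the walk
from $p$ to $q$ belongs to $\sigma^*\bs^*$.
\item[(c)] If $p\inc z$ for some $z\in\SS_0\cap\SS_1$, then no prefix of $p$
has a colour.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a word $u\in\SS_\bs$ between $p$ and $q$ would satisfy both $s\suff u$
and $u\suff s$ by~\eqref{eq:basic}. The second statement is the case $q=p$.

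For (b), suppose that the walk meets $u$ of colour $\bs$ and later $v$ of
colour $\sigma$. If $p\wpref u\wpref v\wpref q$, then~\eqref{eq:basic} gives
$s\suff u\wpref v\suff t$. If $q\wpref v\wpref u\wpref p$, it gives
$t\suff v\wpref u\suff s$. Both contradict $s\inc t$.

For (c), a prefix of $p$ that lies in $\SS_0$ or $\SS_1$ is a suffix of $z$
by~\eqref{eq:basic}. It therefore lies in both sets.
\end{proof}

Our registers are $a,b,c$. We use three operations. The \emph{start} and the
\emph{$U$-step} are single transitions, with guards
\begin{align*}
\text{start:}\quad
&a\pref a',\quad b\suff a',\quad b\suff b',\quad
 a\inc b,\quad a\inc b',\quad a'\inc b';\\
U\text{:}\quad
&a\pref a',\quad b\suff a',\quad a\suff b',\quad
 a\inc b,\quad b\inc b',\quad a'\inc b'.
\end{align*}
Commas denote conjunction. A \emph{mark} consists of two transitions. Write
$(a,b,\cdot)$, $(x,y,p)$, and $(a^+,b^+,\cdot)$ for the three successive
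register valuations. The guards are
\begin{align*}
\text{first:}\quad
&a\suff x,\quad b\suff y,\quad a\pref p,\quad
 a\pref y,\quad y\pref x,\quad b\inc p;\\
\text{second:}\quad
&x\suff a^+,\quad y\suff b^+,\quad p\pref a^+,\quad
 p\inc b^+,\quad a^+\inc b^+.
\end{align*}
So far, register $c$ is constrained only in the middle of a mark.

A \emph{climb} is a sequence of valuations that performs the start and then
finitely many $U$-steps and marks, with no two marks in succession. All its
positions are \emph{main}, except the very first one and the middles of marks.
Thus $a\inc b$ holds at every main position. The \emph{level} of a main
position is one plus the number of preceding $U$-steps. The \emph{top} of the
climb is the last value of $(a,b)$. Colours and ranks in a climb always refer
to its top $(W_0,W_1)$.

We name the words of a climb as follows. The initial value of $(a,b)$ is
$(P_0,Z)$. Its first and last values at level $j$ are $(A_j,B_j)$ and
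$(A_j^+,B_j^+)$. If there is a mark at level $j$, then $P_j$ is its word $p$.
Otherwise the two pairs coincide, and we put $P_j=A_j$.

\begin{lemma}
\label{lem:level}
At every main position of a climb, $a$ has some colour $\sigma$, the word $b$
belongs to $\SS_\bs$, and $\rho(a)$ equals the level. A $U$-step changes the
colour of $a$, and a mark preserves it.
\end{lemma}

\begin{proof}
At the top, $a\in\PP\cap\SS_0$ and $b\in\SS_1$. Follow the prefix and suffix
atoms backwards. At every main position we obtain $a\in\PP\cap\SS_\sigma$ and
$b\in\SS_\bs$, where $\sigma$ changes at $U$-steps and not at marks. Since
$a\inc b$, Lemma~\ref{lem:walk}(a) shows that $a$ has colour $\sigma$. We also
obtain $P_j\in\PP$ for all $j$, and $Z\in\SS_0\cap\SS_1$.

We compute ranks forwards. Since $P_0\inc Z$, no prefix of $P_0$ has a colour,
by Lemma~\ref{lem:walk}(c). Since $P_0\inc B_1\inc A_1$, part~(a) shows that
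all coloured words between $P_0$ and $A_1$ have the colour of $A_1$. Thus
$\rho(A_1)=1$.

In a $U$-step from colour $\sigma$, we have $a\inc b\inc b'\inc a'$ with
$b\in\SS_\bs$ and $b'\in\SS_\sigma$. By part~(b), the colour changes exactly
once between $a$ and $a'$. As $a\pref a'$, the rank increases by one.

In a mark, $a\inc b\inc p$ and $p\inc b^+\inc a^+$ with $b,b^+\in\SS_\bs$. By
part~(a), no word between $a$ and $a^+$ has colour $\bs$. The rank is
unchanged.
\end{proof}

The next lemma lets one climb read the marks of another.

\begin{lemma}
\label{lem:marks}
Two climbs with the same top end at the same level $N$. For $1<j<N$, either
both have a mark at level $j$ or neither does.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:level}, both end at level $\rho(W_0)$. Suppose that the first
climb has a mark at level $j$ and the second does not. Let $\sigma$ be the
colour of block $j$. The mark supplies words $u=A_j$ and $v=A_j^+$ in block
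$j$, and a word $y\in\SS_\bs$, with
\[
u\pref y\pref x\suff v.
\]

The second climb contains two consecutive $U$-steps through pairs
$(\alpha_-,\beta_-)$, $(\alpha,\beta)$, $(\alpha_+,\beta_+)$ at levels $j-1$,
$j$, $j+1$. We have $\beta\in\SS_\bs$, $\beta_-,\beta_+\in\SS_\sigma$, and
$\beta_-\inc\beta\inc\beta_+$. Comparing ranks gives $\alpha_-\pref u$ and
$v\pref\alpha_+$. Since $\alpha_-\inc\beta_-$ and $\alpha_+\inc\beta_+$, the
implications~\eqref{eq:basic} give $\beta_-\suff u$ and $v\suff\beta_+$.
Consequently,
\[
\beta_-\winfix y\winfix\beta_+.
\]
The words $y$ and $\beta$ both lie in $\SS_\bs$. If $y\wsuff\beta$, then
$\beta_-\winfix\beta$. If $\beta\wsuff y$, then $\beta\winfix\beta_+$. Each
case is a contradiction.
\end{proof}

It remains to construct climbs. A \emph{tag} is a word $\word1\word0^k\word1$
with $k\ge1$. A tag is an infix of a concatenation of tags only if it is one of
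the concatenated tags.

\begin{lemma}
\label{lem:witness}
The start, followed by any finite or infinite sequence of $U$-steps and marks,
can be realised by binary words.
\end{lemma}

\begin{proof}
Below, each occurrence of $\#$ denotes a new tag, never used before. Put
\begin{align*}
\text{start:}\quad &a=\#,\quad b=\#,\quad a'=a\#b,\quad b'=\#b;\\
U\text{:}\quad &a'=a\#b,\quad b'=\#a;\\
\text{mark:}\quad &p=a\#,\quad y=a\#b,\quad x=y\#a,\quad
 a^+=p\#x,\quad b^+=\#y.
\end{align*}
All prefix and suffix atoms hold by inspection. Each word has its own tag,
introduced in its definition. At every main position, and at the initial
position, neither of $a,b$ contains the own tag of the other. The same holds
for the pair $a,b'$ in the start, for $b,b'$ in a $U$-step, and for $b,p$ and
$p,b^+$ in a mark. These facts follow by induction from the displayed
definitions, and they give all the incomparability atoms.
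\end{proof}

\section{Measuring the level with one register}
\label{sec:rounds}

A \emph{lap} is a sequence of $\ell$ consecutive $U$-steps in a climb, where
$\ell\ge5$ is odd. Write $(a_i,b_i,c_i)$, for $0\le i\le\ell$, for its
valuations. A \emph{round} is a nonempty sequence of consecutive laps, possibly
of different lengths, in which $c$ satisfies the conditions below. Each round
is either \emph{fast} or \emph{slow}.

The \emph{origin} $o$ of a lap is $a_0$ for the first lap of the round, and
$c_0$ for every later lap. In all laps we require
\begin{equation}
\label{eq:lap}
\begin{gathered}
o\inc c_1\inc c_2\inc\cdots\inc c_{\ell-2},\\
c_i\suff a_i\ \text{ for odd }i\le\ell-2,
\qquad
c_i\pref a_i\ \text{ for even }i\text{ with }2\le i\le\ell-3.
\end{gathered}
\end{equation}
The last two values of $c$ are constrained according to the kind of the round
and the place of the lap in it.
\begin{center}
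\begin{tabular}{lll}
\toprule
Round & Lap & Further atoms\\
\midrule
fast & not last & $c_{\ell-2}\inc c_{\ell-1}$,\quad
 $c_{\ell-1}\pref a_{\ell-1}$,\quad $c_\ell\pref c_{\ell-1}$,\quad
 $c_\ell\suff a_\ell$\\
fast & last & none\\
slow & not last & $c_{\ell-2}\inc c_{\ell-1}\inc c_\ell$,\quad
 $c_{\ell-1}\suff a_{\ell-1}$,\quad $c_\ell\pref a_\ell$,\quad
 $c_\ell\suff a_\ell$\\
slow & last & $c_{\ell-2}\inc c_{\ell-1}\inc c_\ell$,\quad
 $c_{\ell-1}\pref a_{\ell-1}$,\quad $c_\ell\suff a_\ell$,\quad
 $c_\ell\suff b_\ell$\\
\bottomrule
\end{tabular}
\end{center}
Every atom concerns one position or two adjacent positions, so it can be added
to the guard of a $U$-step. The value of $c$ at the first position of a round
is not constrained by that round.

In a fast round, each new origin has smaller rank than the previous one. In a
slow round, the rank of the origin changes by exactly one, and the last lap
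certifies that it has reached~$1$. This gives the two estimates.

\begin{lemma}
\label{lem:bounds}
Let a round of $n$ laps begin at level $h$ of a climb. If it is fast, then
$n\le h$. If it is slow, then $n\ge h$.
\end{lemma}

\begin{proof}
Consider a lap and let $\sigma$ be the colour of $a_0$. By
Lemma~\ref{lem:level}, $a_i$ has colour $\sigma$ for even $i$ and $\bs$ for odd
$i$. The origin lies in $\PP\cap\SS_\sigma$. This is immediate in the first
lap, and otherwise it follows from the table for the preceding lap.

In~\eqref{eq:lap}, the words $c_i$ with odd index lie in $\SS_\bs$, and those
with even index lie in $\PP$. By Lemma~\ref{lem:walk}(a), the origin has colour
$\sigma$, and the walks joining the successive words
$o,c_2,c_4,\ldots,c_{\ell-3}$ avoid $\SS_\bs$. In the first and fourth rows of
the table, the same argument extends to $c_{\ell-1}$. In those two cases,
\begin{equation}
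\label{eq:avoid}
\text{the walk from $o$ to $c_{\ell-1}$ avoids $\SS_\bs$.}
\end{equation}
The first origin of the round has rank $h$.

Suppose that the round is fast and the lap is not last. The next origin
$c_\ell$ has colour $\bs$ and is a prefix of $c_{\ell-1}$.
By~\eqref{eq:avoid}, it must be shorter than $o$. Its colour differs from that
of $o$, so its rank is smaller. The $n$ origins thus have strictly decreasing
positive ranks, and $n\le h$.

Suppose that the round is slow and the lap is not last. Then
$c_{\ell-3}\inc c_{\ell-2}\inc c_{\ell-1}\inc c_\ell$, with
$c_{\ell-2}\in\SS_\bs$ and $c_{\ell-1}\in\SS_\sigma$. Walk from $o$ to
$c_{\ell-3}$ and then to $c_\ell$. The first part meets only colour $\sigma$.
By Lemma~\ref{lem:walk}(b), the colours on the second part form a sequence in
$\sigma^*\bs^*$. There is exactly one change of colour in total, so
$|\rho(c_\ell)-\rho(o)|=1$.

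In the last lap of a slow round, $c_\ell\in\SS_0\cap\SS_1$ and
$c_{\ell-1}\inc c_\ell$. By Lemma~\ref{lem:walk}(c), no prefix of $c_{\ell-1}$
has a colour. Together with~\eqref{eq:avoid}, this shows that every coloured
prefix of $o$ has colour $\sigma$. The last origin therefore has rank~$1$.
Reaching it from rank $h$ takes at least $h-1$ laps, so $n\ge h$.
\end{proof}

Both bounds can be attained, whatever marks the climb has made earlier.

\begin{lemma}
\label{lem:exact}
Consider $h$ consecutive laps of a climb, beginning at level $h$. The values of
$c$ after their first position can be chosen to make them a fast round. They
can also be chosen to make them a slow round.
\end{lemma}

\begin{proof}
The guards of a climb give
\[
A_j^+\inc B_j^+\inc P_j\inc B_j,\qquad
B_j\inc B_{j-1}^+\inc A_{j-1}^+\ \ (j\ge2),\qquad
B_1\inc P_0\inc Z.
\]
They also give the following containments at every main position of level
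$J>j$. The words $P_0$, $P_j$, and $A_j^+$ are proper prefixes of $a$. If $J-j$
is even, then $A_j^+\suff a$. If $J-j$ is odd, then $B_j\suff a$ and
$B_j^+\suff a$. Finally, $Z$ is a proper suffix of both $a$ and $b$.

We use the origins $A_h^+,A_{h-1}^+,\ldots,A_1^+$. The first is the value of
$a$ at the beginning of the first lap, as required. Since lap lengths are odd,
the lap with origin $A_j^+$ begins at a level $J\ge j$ with $J-j$ even. In this
lap, put
\[
(c_1,c_2,\ldots,c_{\ell-2})=(B_j^+,\,P_j,\,B_j,\ldots,P_j,\,B_j).
\]
As $a_i$ is at level $J+i$, the facts above give~\eqref{eq:lap}.

For $j\ge2$, let $(c_{\ell-1},c_\ell)$ be $(P_j,A_{j-1}^+)$ in the fast case
and $(B_{j-1}^+,A_{j-1}^+)$ in the slow case. For $j=1$, let it be arbitrary in
the fast case and $(P_0,Z)$ in the slow case. The atoms in the table follow
from the same facts and from $A_{j-1}^+\pref A_j\wpref P_j$.
\end{proof}

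\section{Reduction from two-counter machines}
\label{sec:reduction}

Let $M$ be a deterministic machine with counters $C_1,C_2$, initially zero. An
instruction either increments a counter and jumps, or tests a counter and
branches, decrementing it when it is nonzero. It is undecidable whether such a
machine reaches its halting state~\cite[Chapter~14]{Minsky}. We assume that the
initial state is not halting.

If the counters hold $m_1,m_2$ after $t$ instructions, their \emph{code} is
$h=32^t3^{m_1}5^{m_2}$. The initial code is~$1$. An instruction multiplies the
code by a fraction $e/d$, where $d$ divides $h$ and the \emph{type} $(e,d)$ is
given by the following table.
\begin{center}
\begin{tabular}{lcc}
\toprule
& $C_1$ & $C_2$\\
\midrule
increment & $(96,1)$ & $(160,1)$\\
test, nonzero branch & $(32,3)$, if $3\mid h$ & $(32,5)$, if $5\mid h$\\
test, zero branch & $(32,1)$, if $3\nmid h$ & $(32,1)$, if $5\nmid h$\\
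\bottomrule
\end{tabular}
\end{center}
The type and the next state of $M$ are determined by its current state and by
$h\bmod15$.

A \emph{period} of type $(e,d)$ consists of $d-1$ laps of length $5$, followed
by one lap of length $e-6d+5$. For every type in the table, the last length is
odd and at least~$7$. A period has $d$ laps and $e-d$ steps. A round \emph{of
type} $(e,d)$ consists of a positive number of such periods. If it has $n$ laps
and begins at level $h$, then it ends at level
\begin{equation}
\label{eq:advance}
h+n\cdot\frac{e-d}{d}.
\end{equation}
For $n=h$, this is $he/d$. For example, a period of type $(32,3)$ has laps of
lengths $5,5,19$ and leads from level $3$ to level $32$.

We define an automaton $\Af$ whose control stores a state of $M$ and the level
modulo~$15$. It performs the start and then repeats the following stages,
beginning with the initial state of $M$.
\begin{enumerate}
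\item Determine the type and the next state of $M$ from the stored information.
\item Perform a fast round of that type, with a nondeterministically chosen
number of periods.
\item If the next state of $M$ is halting, stop. Otherwise perform a mark and
continue from that state.
\end{enumerate}
Stage~1 and the decision in stage~3 belong to the control and take no
transitions. During a round, the control also stores the position in the
period, whether the current lap is first, and a guess whether it is last. This
is finite information. The automaton has one initial state, with no incoming
transitions, and one final state, with no outgoing transitions. Define $\As$ in
the same way, using slow rounds.

Now reverse every transition of $\As$, exchanging primed and unprimed variables
in its guard. Take the disjoint union with $\Af$ and identify the two final
states. The resulting automaton $\mathcal A_M$ starts in the initial state of
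$\Af$. Its target is the former initial state of $\As$. A run to the target is
exactly a complete run of $\Af$ followed by the reversal of a complete run of
$\As$, where the two runs end with the same valuation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mathcal A_M$ reaches its target. The two complete runs are
climbs with the same top. Each round raises the level, so all their marks lie
strictly between the first and last levels. By Lemma~\ref{lem:marks}, both runs
are divided into rounds at the same levels
\[
1=h_0<h_1<\cdots<h_k.
\]

We show by induction that, after $i$ rounds, both runs have simulated $i$
instructions of $M$ correctly and $h_i$ is the resulting code. This is clear
for $i=0$. If it holds for some $i<k$, then both runs choose the correct next
state and the same type $(e,d)$. Both rounds lead from $h_i$ to $h_{i+1}$.
By~\eqref{eq:advance}, they have the same number $n$ of laps.
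Lemma~\ref{lem:bounds} gives $n\le h_i$ for the fast round and $n\ge h_i$ for
the slow round. Hence $n=h_i$ and $h_{i+1}=h_ie/d$, which is the next code. The
runs stop only when the simulated state is halting, so $M$ halts.

Now suppose that $M$ halts after $k$ instructions, with successive codes
$h_0,\ldots,h_k$. By Lemma~\ref{lem:witness}, there is a climb that ends at
level $h_k$ and has marks exactly at $h_1,\ldots,h_{k-1}$. If the instruction
executed at code $h_i$ has type $(e,d)$, divide the steps from $h_i$ to
$h_{i+1}$ into $h_i/d$ periods of that type. They contain $h_i$ laps.

Lemma~\ref{lem:exact} supplies values of $c$ that make all these rounds fast,
and values that make them all slow. No value in the middle of a mark is
affected. We obtain complete runs of $\Af$ and $\As$ with the same top. The
last value of $c$ in the fast run is unconstrained, so we can make it agree
with the slow run. Thus $\mathcal A_M$ reaches its target.

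The automaton $\mathcal A_M$ is computable from $M$. It has three registers,
and its guards are constant-free conjunctions over $\{\pref,\suff,\inc\}$.
\end{proof}

\section{Consequences}

An infinite run is \emph{B\"uchi accepting} if accepting states occur in it
infinitely often. It is \emph{bounded} if its words have bounded length. The
corollaries of~\cite[Section~6]{M} carry over to three registers.

\begin{corollary}
Under the restrictions of Theorem~\ref{thm:main}, it is undecidable whether an
automaton has a finite accepting run, a B\"uchi accepting run, or a bounded
B\"uchi accepting run.
\end{corollary}

\begin{proof}
Let the target of $\mathcal A_M$ be its only accepting state, and add a loop
there with guard $a'\inc b'$. The loop can be repeated forever with the values
$\word0,\word1$. Each of the three kinds of run therefore exists exactly when
the target is reachable.
\end{proof}

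With one more register, the two estimates can be made simultaneously. This
yields an exact simulation of infinite computations.

\begin{theorem}
\label{thm:buchi}
B\"uchi nonemptiness is $\Sigma^1_1$-complete for constraint automata with four
registers, no word constants, and conjunctive guards over
$\{\pref,\suff,\inc\}$.
\end{theorem}

\begin{proof}
The existence of an accepting run is an arithmetical condition on an
existentially quantified sequence of configurations, so the problem is in
$\Sigma^1_1$. For hardness we use the following result of Alur and
Henzinger~\cite{AH}. It is $\Sigma^1_1$-hard to decide whether a
nondeterministic two-counter machine, started with zero counters, has a
computation that visits its initial instruction infinitely often. We express
nondeterminism by instructions that choose between two successor states, and
give them type $(32,1)$.

Use registers $a,b,c,\hat c$. After the start, the automaton performs one round
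for each instruction, with no marks. Each round is fast with respect to $c$ and
slow with respect to $\hat c$, for the same division into laps. The accepting
states are those in which a round for the initial instruction begins.

An accepting run completes infinitely many rounds. Apply
Lemma~\ref{lem:bounds} to the finite climb ending with any one of them, once
for $c$ and once for $\hat c$. If the round begins at level $h$, it has exactly
$h$ laps. By~\eqref{eq:advance}, it multiplies the level by $e/d$. The run thus
follows a computation of the required kind.

Conversely, given such a computation, take an infinite sequence of $U$-steps
from Lemma~\ref{lem:witness}. Divide it into rounds at the successive codes,
and apply Lemma~\ref{lem:exact} to each round for both $c$ and $\hat c$. These
choices are compatible, because a round does not constrain these registers at
its first position.
\end{proof}

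\section{Smaller signatures and fewer registers}

We first show that the signature in Theorem~\ref{thm:main} is minimal. Write
$u\perp_Pv$ if neither word is a prefix of the other. We use the result
of~\cite[Section~7]{M} that reachability is in PSPACE for guards over
$\{=,\pref,\suff,\perp_P\}$, with any number of registers.

\begin{proposition}
Without word constants, reachability is decidable for conjunctive guards over
$\{=,\pref,\suff,\inc\}$ in each of the following cases:
\begin{enumerate}
\item[(a)] one of $\pref$, $\suff$, $\inc$ is not used;
\item[(b)] there is only one register.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), the cited result covers the case without $\inc$. If $\suff$ is not
used, replace $\inc$ by $\perp_P$. Every run of the old automaton is a run of
the new one. For the converse, give each nonempty word a different tag. Let
$\psi(w)$ concatenate the tags of the nonempty prefixes of $w$, in order of
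length. The map $\psi$ preserves $=$ and $\pref$. If $u\perp_Pv$, then the tag
of $u$ occurs in $\psi(u)$ but not in $\psi(v)$, and symmetrically for $v$.
Hence $\psi(u)\inc\psi(v)$, and $\psi$ turns runs of the new automaton into
runs of the old one. The case without $\pref$ follows by reversing all words.

For (b), a satisfiable guard holds either for all pairs $(\delta^n,\delta^n)$,
for all $(\delta^n,\delta^{n+1})$, for all $(\delta^{n+1},\delta^n)$, or for
all $(\delta^n,\bar\delta^n)$. Here $n\ge1$, and $\delta,\bar\delta$ are the
two letters in either order. Every path of $T$ transitions with satisfiable
guards can therefore be realised from $\word0^{T+1}$. The problem reduces to
graph reachability.
\end{proof}

If constants are allowed, a single register can hold a counter.

\begin{proposition}
With word constants and conjunctive guards over $\{\pref,\suff,\inc\}$, two
registers suffice for undecidability of reachability and for
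$\Sigma^1_1$-completeness of B\"uchi nonemptiness.
\end{proposition}

\begin{proof}
Let $f(i,n)$ be the infix of $(\word{001})^\omega$ of length $n$ that starts at
a position congruent to $i$ modulo~$3$. The words $f(i,3)$ are $\word{001}$,
$\word{010}$, and $\word{100}$. These are exactly the words of length three
that avoid $\word{11}$, $\word{000}$, and $\word{101}$. Thus, for residues
$i,r$ modulo~$3$, the conjunction
\[
F_{i,r}(x):\quad
x\inc\word{11},\quad x\inc\word{000},\quad x\inc\word{101},\quad
f(i,3)\pref x,\quad f(i+r,3)\suff x
\]
says that $x=f(i,n)$ for some $n\ge4$ with $n\equiv r\pmod3$.

Let $n,m\ge4$. The first three letters of an occurrence determine its position
modulo~$3$. Hence $f(i,n)\winfix f(i+1,m)$ exactly when $m\ge n+2$, and
$f(i+1,m)\winfix f(i,n)$ exactly when $n\ge m+1$. It follows that
\[
f(i,n)\inc f(i+1,m)\quad\Longleftrightarrow\quad m\in\{n,n+1\}.
\]

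Represent a counter value $v$ by a word $x=f(i,v+4)$, and store $i$ and
$r=(v+4)\bmod3$ in the control. The guard $x\inc x'\land F_{i',r'}(x')$
preserves the value when $(i',r')=(i+1,r)$ and increments it when
$(i',r')=(i+1,r+1)$. When $(i',r')=(i-1,r-1)$, it decrements a positive value
and is unsatisfiable at zero. The atom $x\pref f(i,5)$ tests for zero, and
$F_{0,1}(x')\land x'\pref f(0,5)$ initialises the counter. Two registers
therefore simulate any two-counter machine step by step. The lower bounds
follow from the results of~\cite{Minsky,AH} stated above, and membership in
$\Sigma^1_1$ follows as in Theorem~\ref{thm:buchi}.
\end{proof}

For reachability with constant-free conjunctive guards over
$\{=,\pref,\suff,\inc\}$, two is the only number of registers for which
decidability remains open.

\appendix
\section{Statement on the use of generative AI}
The new proofs and the text of this paper were produced by a generative AI
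model. They have not been verified with a proof assistant.
\end{document}
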